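\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}_{\infty}}
\newcommand{\EE}{\mathcal{E}_{\infty}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\title[Large deviations for NLS with additive noise]{An elementary proof of
the large deviation principle for nonlinear Schr\"odinger equations with
additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Gautier's sample path large deviation principle for
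nonlinear Schr\"odinger equations with a small additive Gaussian noise. It
covers every dimension, every energy subcritical power and every noise with
values in $H^1$, both in the space of exploding paths and in the space of
global paths. The noise is handled by one dyadic inequality and the
nonlinearity by one Gronwall inequality. The two bounds then reduce to
estimates on a Gaussian vector of $\R^N$, and no theorem of large deviation
theory is used. The support of the law of the solution is obtained from the
same estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
This article is concerned with the stochastic nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{nls}
i\,du_\eps-(\Delta u_\eps+\lambda|u_\eps|^{2\sigma}u_\eps)\,dt=\sqrt\eps\,dW,
\qquad u_\eps(0)=u_0\in H^1(\R^d),
\end{equation}
a model for nonlinear dispersive waves under a weak random force. Here
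$d\geq1$, $\lambda=\pm1$, $\sigma>0$ and $(d-2)\sigma<2$. The noise is
$W=\Phi W_c$, where $W_c$ is a cylindrical Wiener process on $L^2(\R^d)$ and
$\Phi$ is a Hilbert--Schmidt operator from $L^2(\R^d)$ into $H^1(\R^d)$.
Solutions are understood in the mild sense. They were constructed by de Bouard
and Debussche \cite{dBD}, who also showed that they are almost surely global
if $\lambda=-1$ or $\sigma<2/d$. These are called the cases of global
existence. In the other cases the $H^1$ norm may blow up in finite time.
\medskip

In \cite[Theorem 3.1]{G1}, Gautier proved a large deviation principle (LDP) for
the paths of $u_\eps$, in a topology that allows blow-up and involves the whole
family of nonendpoint Strichartz norms. The solution is written there as a
continuous function of the stochastic convolution. The integrability of the
convolution and the continuity of this function are obtained by extending two
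proofs of \cite{dBD}. The convolution is next shown to be Gaussian in each
Strichartz space, and its reproducing kernel Hilbert space is identified. The
conclusion is drawn from the LDP for Gaussian measures on Banach spaces, the
Dawson--G\"artner theorem and the contraction principle. We know of no other
proof of this statement. For related equations, LDPs have since been obtained
by Azencott's method \cite{G2}, by a rescaling combined with Schilder's theorem
\cite{Z}, and by the weak convergence method \cite{FQ,RMM,ZLZ}. The latter
rests on a variational formula and on the study of randomly controlled
equations.
\medskip

We keep the representation of the solution as a function of the stochastic
convolution and replace the other steps by two elementary estimates. The first
one bounds the Strichartz norms of $e^{-it\Delta}m(t)$ by the dyadic increments
of the path $m$ in $H^1$. It yields at the same time the integrability of the
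convolution, the compactness of the level sets and the reduction to finitely
many Gaussian variables. No Gaussian measure theory in Banach spaces, no
reproducing kernel and no projective limit theorem are then needed. The second
one is a Gronwall inequality in $L^{2\sigma+2}$. Applied to differences of
solutions, of translates and of gradients, it gives uniqueness, regularity and
continuous dependence. These are obtained directly on any compact interval of
existence, with no iteration over short intervals and no special treatment of
small $\sigma$. Apart from basic analysis and the construction of the Wiener
integral, the proof relies only on the linear estimates
\eqref{disp}--\eqref{str2}. The almost sure global existence of \cite{dBD} is
quoted for one purpose, which is to define the laws on the space of global
paths.
\medskip

The tools have antecedents. The fixed point in $C([0,T];L^{2\sigma+2})$ based
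on the dispersive estimate goes back to Ginibre and Velo \cite{GV}, and Oh,
Pocovnicu and Wang \cite{OPW} used it to solve \eqref{nls} locally with rough
noises. The way we split the difference of two gradients is the one in Kato's
proof of continuous dependence, see \cite{K,C}, and difference quotients are a
classical device. The dyadic inequality is an elementary form of the embedding
of the Besov space $B^{1/r}_{r,1}$ into the space $U^r$ of Koch and Tataru, see
\cite{KT} and \cite[Section 2]{HHK}. Finally, truncating an orthogonal
expansion is a standard approach to Gaussian large deviations and supports; see
\cite{AIP} for a proof of Schilder's theorem in Hilbert spaces by series
expansion. What is offered here is their combination into a short and complete
proof.
\medskip

Section \ref{s2} contains the definitions and the two estimates with their
consequences. The LDP is stated and proved in Section \ref{s3}. The support
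theorem of \cite{G1} is recovered in Section \ref{s4}.

\section{Notations and preliminary estimates}\label{s2}
Functions on $\R^d$ are complex valued, but all vector spaces are considered
over $\R$. We write $(v,w)=\Re\int v\overline w\,dx$ and
$\|v\|_p=\|v\|_{L^p}$. The conjugate exponent of $p$ is $p'$, and $L^\alpha_TE$
and $C_TE$ stand for $L^\alpha(0,T;E)$ and $C([0,T];E)$. The constant $C$ may
change from line to line.

An exponent $p$ is called admissible if $2<p<\infty$ and $(d-2)p<2d$. The
number $r(p)$ defined by $\frac2{r(p)}=d(\frac12-\frac1p)$ then satisfies
\[
2<r(p)<\infty .
\]
For $T>0$ we set $X^{(T,p)}=C_TH^1\cap L^{r(p)}_TW^{1,p}$ and denote by
$\|\cdot\|_{T,p}$ the maximum of the two norms. The pair $(r,p)=(\infty,2)$ is
accounted for by the factor $C_TH^1$. The letter $p$ always denotes an
admissible exponent. Our assumption on $\sigma$ says that
\[
q=2\sigma+2
\]
is admissible, and we put $\rho=r(q)$. The Sobolev embeddings $H^1\subset L^q$,
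$L^{q'}\subset H^{-1}$ and $W^{1,q'}\subset L^2$ hold because
$0<\frac12-\frac1q<\frac1d$.

\subsection{Estimates for the group}\label{s21}
Let $S(t)=e^{-it\Delta}$, a unitary group on each $H^s$, and
$\Lambda f(t)=\int_0^tS(t-s)f(s)\,ds$. We use the dispersive estimate and the
nonendpoint Strichartz estimates, see \cite[Sections 2.2 and 2.3]{C}:
\begin{align}
\|S(t)v\|_q&\leq|t|^{-2/\rho}\|v\|_{q'},\qquad t\neq0,\label{disp}\\
\|S(\cdot)v\|_{T,p}&\leq C\|v\|_{H^1},\label{str1}\\
\|\Lambda f\|_{T,p}&\leq C\|f\|_{L^{\rho'}_TW^{1,q'}}.\label{str2}
\end{align}
The constants do not depend on $T$. The last two statements include the fact
that $S(\cdot)v$ and $\Lambda f$ belong to $X^{(T,p)}$.

\subsection{The trajectory spaces}\label{s22}
The space $\XX$ consists of the paths on $[0,\infty)$ that belong to every
$X^{(T,p)}$. Its topology is given by the seminorms $\|\cdot\|_{T,p}$. By
H\"older's inequality, $\|\cdot\|_{T,p}\leq C\|\cdot\|_{T_1,p_1}$ when
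$T\leq T_1$ and $p\leq p_1$. Hence the balls of these seminorms form a base of
the topology, and countably many pairs $(T,p)$ suffice. In particular $\XX$ is
metrizable and separable.

An element of $\EE$ is a path $f:[0,\cT(f))\to H^1$, with
$0<\cT(f)\leq\infty$, which belongs to $X^{(T,p)}$ for all $T<\cT(f)$ and all
$p$, and which satisfies $\|f(t)\|_{H^1}\to\infty$ as $t\uparrow\cT(f)$ if
$\cT(f)<\infty$. It may be thought of as sitting at a cemetery point from time
$\cT(f)$ on. A base of neighborhoods of $f$ is formed by the sets
\begin{equation}\label{nbhd}
\{\varphi\in\EE:\ \cT(\varphi)>T,\ \|\varphi-f\|_{T,p}<\delta\},
\qquad T<\cT(f),\quad\delta>0.
\end{equation}
On the condition $\cT(\varphi)>T$, see Remark \ref{rtop}. Two distinct paths
differ at some time at which both are defined, so $\EE$ is a Hausdorff space.
Its topological subspace $\{\cT=\infty\}$ is $\XX$.

\subsection{Expansion of the noise}\label{s23}
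Let $\cH=L^2(0,\infty;L^2)$ be the space of controls and $(e_j)_{j\geq1}$ an
orthonormal basis of $\cH$. For $N\geq0$, $P_N$ is the orthogonal projection
onto the span $\cH_N$ of $e_1,\dots,e_N$. The Wiener integrals
$\xi_j=\int_0^\infty(e_j(s),dW_c(s))$ are independent standard normal
variables, so that $\xi^N=\sum_{j\leq N}\xi_je_j$ is a standard Gaussian vector
of $\cH_N$. For $h\in\cH$ set
\[
M(t)=\int_0^tS(-s)\,dW(s),\qquad Ah(t)=\int_0^tS(-s)\Phi h(s)\,ds .
\]
Both have continuous paths in $H^1$, see \cite[Chapter 4]{DPZ} for the
stochastic integral.

For $v\in H^1$, $(M(t),v)_{H^1}$ is the Wiener integral of the element
$\mathbf 1_{[0,t]}\Phi^*S(\cdot)v$ of $\cH$, whose $j$-th coordinate is
$(Ae_j(t),v)_{H^1}$. Write $m[J]=m(b)-m(a)$ for the increment of a path $m$
over $J=[a,b)$. Letting $v$ run through an orthonormal basis of $H^1$ and using
the It\^o isometry, we get
\begin{equation}\label{exp}
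M[J]=\sum_{j\geq1}\xi_j\,Ae_j[J]\ \text{ in }L^2(\Omega;H^1),\qquad
\sum_{j\geq1}\|Ae_j[J]\|_{H^1}^2=|J|\,\|\Phi\|_{HS}^2,
\end{equation}
where $\|\Phi\|_{HS}$ is the Hilbert--Schmidt norm from $L^2$ into $H^1$.

A standard normal variable has $L^k(\Omega)$ norm at most $\sqrt k$ for every
real $k\geq2$. Thus, if $Y$ is a centered Gaussian vector of $H^1$ with
coordinates $Y_l$ in an orthonormal basis, the triangle inequality in
$L^{k/2}(\Omega)$ gives
\begin{equation}\label{mom}
\|Y\|_{L^k(\Omega;H^1)}^2\leq\sum_l\|Y_l\|_{L^k(\Omega)}^2
\leq k\,\E\|Y\|_{H^1}^2 .
\end{equation}

\subsection{Approximation of the random perturbation}\label{s24}
The stochastic convolution and its controlled counterpart are
\[
Z(t)=S(t)M(t)=\int_0^tS(t-s)\,dW(s),\qquad \cL h(t)=S(t)Ah(t).
\]
Fix $T$ and $p$, and let $r=r(p)$. Let $\cD_n$ be the partition of $[0,T)$ into
$2^n$ half-open intervals of equal length.

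\begin{lmm}\label{ldyad}
There is a constant $C_p$ such that, for all $m\in C_TH^1$ with $m(0)=0$,
\[
\|S(\cdot)m(\cdot)\|_{T,p}\leq
C_p\sum_{n\geq1}\Big(\sum_{J\in\cD_n}\|m[J]\|_{H^1}^r\Big)^{1/r}.
\]
\end{lmm}
\begin{proof}
Let $m_n$ be the step function equal to $m(a)$ on each $[a,b)\in\cD_n$. Then
$m_0=0$ and $m_n\to m$ uniformly in $H^1$. On an interval of $\cD_{n-1}$, the
function $m_n-m_{n-1}$ vanishes on the left half $J$ and equals $m[J]$ on the
right half. Applying \eqref{str1} on each right half gives
\[
\int_0^T\|S(t)(m_n-m_{n-1})(t)\|_{W^{1,p}}^r\,dt
\leq C^r\sum_{J\in\cD_n}\|m[J]\|_{H^1}^r .
\]
The last sum also bounds $\sup_t\|S(t)(m_n-m_{n-1})(t)\|_{H^1}^r$. It remains
to take $r$-th roots and to sum over $n$.
\end{proof}

\begin{prpstn}\label{pnoise}
The operator $\cL$ maps $\cH$ into $\XX$, and $Z$ is a random variable in
$\XX$. The remainder $Z_N=Z-\cL\xi^N$ is independent of $\xi^N$. For every
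$(T,p)$ there is a sequence $\eta_N\to0$ such that, for $N\geq0$, $h\in\cH$,
$\delta>0$ and $0<\eps\leq1/r(p)$,
\begin{gather}
\|\cL h-\cL P_Nh\|_{T,p}\leq\eta_N\|h\|_\cH,\label{det}\\
\PP\big(\sqrt\eps\,\|Z_N\|_{T,p}\geq\delta\big)\leq(\eta_N/\delta)^{1/\eps}.
\label{tail}
\end{gather}
\end{prpstn}
\begin{proof}
Set
\[
c_{N,J}=\Big(\sum_{j>N}\|Ae_j[J]\|_{H^1}^2\Big)^{1/2},\qquad
\eta_N=C_p\sum_{n\geq1}\Big(\sum_{J\in\cD_n}c_{N,J}^{\,r}\Big)^{1/r}.
\]
By \eqref{exp}, the $n$-th term of this series tends to $0$ as $N\to\infty$,
and it is at most $\sqrt T\,\|\Phi\|_{HS}\,2^{n/r-n/2}$. This bound is summable
because $r>2$. Hence $\eta_N$ is finite and tends to $0$.

The Cauchy--Schwarz inequality gives
$\|A(h-P_Nh)[J]\|_{H^1}\leq c_{N,J}\|h\|_\cH$, and \eqref{det} follows from
Lemma \ref{ldyad}. In the same way, \eqref{exp} and \eqref{mom} give
$\|(M-A\xi^N)[J]\|_{L^k(\Omega;H^1)}\leq\sqrt k\,c_{N,J}$. For $k\geq r$,
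Lemma \ref{ldyad} and Minkowski's inequality then yield
\[
\big(\E\|Z_N\|_{T,p}^k\big)^{1/k}\leq\sqrt k\,\eta_N .
\]
Markov's inequality with $k=1/\eps$ is \eqref{tail}. The case $N=0$, for
countably many $(T,p)$, shows that $\cL h\in\XX$ and that $Z\in\XX$ almost
surely.

As for measurability, $Z_N$ is a continuous process in $H^1$, and the
$W^{1,p}$ norm is lower semicontinuous from $H^1$ into $[0,\infty]$. By
Tonelli's theorem, each $\|Z_N-x\|_{T,p}$, $x\in\XX$, is measurable for the
$\sigma$-field generated by this process. So is $Z_N$ as an element of $\XX$,
since open sets are countable unions of balls. This $\sigma$-field is
independent of $\xi^N$ because $Z_N(t)=\sum_{j>N}\xi_j\cL e_j(t)$.
\end{proof}

\subsection{Existence and continuity of the solution map}\label{s25}
Let $F(z)=\lambda|z|^{2\sigma}z$. Given $g\in\XX$, we consider the
deterministic equation
\begin{equation}\label{eq}
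u=g-i\Lambda F(u).
\end{equation}
A solution on $[0,\tau]$ is only required to belong to $C_\tau L^q$.

The function $F$ is $C^1$ on $\R^2$ and $|F'(z)|\leq C|z|^{2\sigma}$. By
H\"older's inequality,
\begin{equation}\label{hold}
\|F'(v)w\|_{q'}\leq\|F'(v)\|_{q/(2\sigma)}\|w\|_q
\leq C\|v\|_q^{2\sigma}\|w\|_q .
\end{equation}
Hence $F:L^q\to L^{q'}$ is Lipschitz on bounded sets, and
$\nabla F(v)=F'(v)\nabla v\in L^{q'}$ for $v\in W^{1,q}$. By dominated
convergence, $v\mapsto F'(v)$ is continuous from $L^q$ into $L^{q/(2\sigma)}$.
Since $[0,T]$ is compact, it follows that
\begin{align}
u_n\to u\text{ in }C_TL^q&\ \Longrightarrow\
F'(u_n)\to F'(u)\text{ in }C_TL^{q/(2\sigma)},\label{n1}\\
u_n\to u\text{ in }C_TL^q\cap L^\rho_TW^{1,q}&\ \Longrightarrow\
F(u_n)\to F(u)\text{ in }L^\rho_TW^{1,q'}.\label{n2}
\end{align}

By \eqref{disp} we have
\begin{equation}\label{volt}
\|\Lambda f(t)\|_q\leq\int_0^ts^{-2/\rho}\|f(t-s)\|_{q'}\,ds,
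\end{equation}
and the kernel is integrable at $0$ because $\rho>2$. Thus $\Lambda$ maps
$L^\rho_\tau L^{q'}$ into $L^\rho_\tau L^q$ and $C_\tau L^{q'}$ into
$C_\tau L^q$, with norm at most $C\tau^{1-2/\rho}$. The continuity in time is
read on the formula $\Lambda f(t)=\int_0^tS(s)f(t-s)\,ds$.

\begin{lmm}\label{lgron}
Let $\tau\leq T$, $K>0$ and $\alpha\in\{\rho,\infty\}$. Suppose that
$w,b\in L^\alpha_\tau L^q$ satisfy $w=b-i\Lambda f$, where
$\|f(t)\|_{q'}\leq K\|w(t)\|_q$ almost everywhere. Then
\[
\|w\|_{L^\alpha_\tau L^q}\leq C(K,T)\,\|b\|_{L^\alpha_\tau L^q}.
\]
\end{lmm}
\begin{proof}
Choose $\mu>0$ with $K\int_0^\infty e^{-\mu s}s^{-2/\rho}ds\leq\frac12$, and
let $\phi(t)=e^{-\mu t}\|w(t)\|_q$. By \eqref{volt} and Young's inequality,
$\|\phi\|_{L^\alpha(0,\tau)}\leq\|b\|_{L^\alpha_\tau L^q}
+\frac12\|\phi\|_{L^\alpha(0,\tau)}$. The claim follows with
$C(K,T)=2e^{\mu T}$.
\end{proof}

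In particular, let $u$ and $\tilde u$ be solutions on $[0,\tau]$, $\tau\leq T$,
for the data $g$ and $\tilde g$, both bounded by $R$ in $L^q$. Then
\begin{equation}\label{lip}
\|u-\tilde u\|_{L^\alpha_\tau L^q}\leq
C(R,T)\,\|g-\tilde g\|_{L^\alpha_\tau L^q},\qquad\alpha\in\{\rho,\infty\}.
\end{equation}

\begin{lmm}\label{lreg}
Let $u$ be a solution of \eqref{eq} on $[0,\tau]$, $\tau\leq T$, bounded by $R$
in $L^q$. Then $u\in X^{(\tau,p)}$ for every $p$, and
$\|u\|_{\tau,p}\leq C(R,T,p,g)$.
\end{lmm}
\begin{proof}
The equation commutes with space translations. For $y\in\R^d$, \eqref{lip}
therefore gives
\[
\|u(\cdot,\cdot+y)-u\|_{L^\rho_\tau L^q}\leq
C\|g(\cdot,\cdot+y)-g\|_{L^\rho_\tau L^q}\leq C|y|\,\|g\|_{T,q}.
\]
The difference quotients of $u$ are thus bounded in the reflexive space
$L^\rho_\tau L^q$. Taking weak limits, we find
$\|\nabla u\|_{L^\rho_\tau L^q}\leq C\|g\|_{T,q}$. By \eqref{hold}, $F(u)$ is
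bounded in $L^\rho_\tau W^{1,q'}\subset L^{\rho'}_\tau W^{1,q'}$, and
\eqref{str2} applies.
\end{proof}

\begin{prpstn}\label{pcont}
For every $g\in\XX$, equation \eqref{eq} has a unique maximal solution $u$. It
belongs to $\EE$, and $g\mapsto u$ is continuous from $\XX$ into $\EE$.
\end{prpstn}
\begin{proof}
\textbf{Step 1: Existence and blow-up.} Uniqueness follows from \eqref{lip}.
The map $u\mapsto g-i\Lambda F(u)$ is a contraction of the closed ball of
center $g$ and radius $1$ in $C_\tau L^q$, for some $\tau\in(0,1]$ that depends
only on a bound for $\sup_{[0,1]}\|g\|_{H^1}$. Hence there is a maximal
solution $u$, defined up to some time $T^*>0$. By Lemma \ref{lreg} it belongs
to $X^{(T,p)}$ whenever it is defined on $[0,T]$. To continue it from a time
$t_0$ is to solve \eqref{eq} for $u(t_0+\cdot)$ with the datum
\[
g(t_0+\cdot)+S(\cdot)\big(u(t_0)-g(t_0)\big)\in\XX .
\]
So the interval of existence is $[0,T^*)$. Suppose that $T^*<\infty$ and that
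$\|u(t_0)\|_{H^1}$ is bounded along a sequence $t_0\uparrow T^*$. The solution
could then be continued from each $t_0$ for a fixed time, hence beyond $T^*$,
which is impossible. Thus $u\in\EE$ and $\cT(u)=T^*$.
\smallskip

\textbf{Step 2: Convergence in $L^q$.} As $\XX$ is metrizable, it is enough to
consider a sequence $g_n\to g$, with solutions $u_n$ and $u$. Fix $T<\cT(u)$
and let $R=1+\|u\|_{C_TL^q}$. Take $n$ so large that
$C(R,T)\|g_n-g\|_{C_TL^q}<1$, where $C(R,T)\geq1$ is the constant of
\eqref{lip}. Then $\|u_n(0)\|_q<R$. If $\|u_n\|_q$ reached $R$ for the first
time at some $\tau\in[0,T]\cap[0,\cT(u_n))$, \eqref{lip} would give
$\|u_n(\tau)-u(\tau)\|_q<1$, a contradiction. So $u_n$ is bounded by $R$ in
$L^q$ on this interval, and it is bounded in $H^1$ there by Lemma \ref{lreg}.
Therefore $\cT(u_n)>T$, and \eqref{lip} shows that $u_n\to u$ in $C_TL^q$.
\smallskip

\textbf{Step 3: Convergence of the gradients.} The function
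$w_n=\nabla(u_n-u)$ belongs to $L^\rho_TL^q$ and satisfies
$w_n=b_n-i\Lambda(F'(u_n)w_n)$, with
\[
b_n=\nabla(g_n-g)-i\Lambda\big((F'(u_n)-F'(u))\nabla u\big).
\]
By \eqref{n1} and H\"older's inequality, $b_n\to0$ in $L^\rho_TL^q$. By
\eqref{hold} and Lemma \ref{lgron}, $w_n\to0$ in the same space. Now
\eqref{n2} and \eqref{str2} give $\|u_n-u\|_{T,p}\to0$ for every $p$.
\end{proof}

For $x\in\XX$, let $\cG(x)$ be the maximal solution for $g=S(\cdot)u_0-ix$. The
map $\cG:\XX\to\EE$ is continuous. The maximal mild solution of \eqref{nls} is
the random variable $u_\eps=\cG(\sqrt\eps Z)$. For $h\in\cH$, the skeleton
$\bS(h)=\cG(\cL h)$ is the maximal mild solution of
\begin{equation}\label{skel}
i\partial_tu=\Delta u+F(u)+\Phi h,\qquad u(0)=u_0 .
\end{equation}

The last lemma is the usual energy estimate. It is not needed for the LDP in
$\EE$.

\begin{lmm}\label{lglob}
If $\lambda=-1$ or $\sigma<2/d$, then $\bS(h)\in\XX$ for every $h\in\cH$.
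\end{lmm}
\begin{proof}
Let $u=\bS(h)$, $f=\Phi h$, $T<\cT(u)$ and
$H(v)=\frac12\|\nabla v\|_2^2-\frac\lambda q\|v\|_q^q$. Let $(\theta_n)$ be a
sequence of mollifiers on $\R^d$ and $u_n=\theta_n*u$. Then $u_n$ is absolutely
continuous in every $H^s$, and $i\partial_tu_n=\Delta u_n+F(u_n)+f_n$, where
\[
f_n=\theta_n*f+\kappa_n,\qquad\kappa_n=\theta_n*F(u)-F(u_n).
\]
Since $H'(v)=-\Delta v-F(v)$, we have
$\frac d{dt}H(u_n)=(F(u_n),if_n)-(\nabla u_n,i\nabla f_n)$. Now $u_n\to u$ in
$X^{(T,q)}$. By \eqref{n2}, $F(u_n)\to F(u)$ and $\kappa_n\to0$ in
$L^2_TW^{1,q'}\subset L^2_TL^2$, while $\nabla u_n$ is bounded in $L^2_TL^q$.
The terms containing $\kappa_n$ thus tend to $0$ in $L^1(0,T)$. In the limit,
$H(u)$ is absolutely continuous and
\[
\frac d{dt}H(u)=(F(u),if)-(\nabla u,i\nabla f)
\leq C\big(\|u\|_q^{q-1}+\|\nabla u\|_2\big)\|f\|_{H^1}.
\]
Pairing \eqref{skel}, which holds in $H^{-1}$, with $iu$ also gives
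$\frac d{dt}\|u\|_2^2=2(iu,f)$.

Suppose that $\cT(u)<\infty$. Then $\|u\|_2$ is bounded on $[0,\cT(u))$, and
there are constants $c$ and $C$ such that on this interval
\[
1+\|\nabla u\|_2^2+\|u\|_q^q\leq C(H(u)+c).
\]
This is clear if $\lambda=-1$. If $\sigma d<2$, it follows from the
Gagliardo--Nirenberg inequality
$\|u\|_q^q\leq C\|\nabla u\|_2^{\sigma d}\|u\|_2^{q-\sigma d}$. Hence
$\frac d{dt}H(u)\leq C(H(u)+c)\|f\|_{H^1}$. By Gronwall's lemma $\|u\|_{H^1}$
is bounded, which contradicts $u\in\EE$.
\end{proof}

\section{The sample path large deviation principle}\label{s3}
\begin{thrm}[Gautier]\label{tldp}
Under the assumptions stated after \eqref{nls}, the laws of $u_\eps$ satisfy on
$\EE$ an LDP of speed $\eps$ with the good rate function
\[
I(u)=\inf\Big\{\tfrac12\|h\|_\cH^2:\ h\in\cH,\ \bS(h)=u\Big\},
\qquad\inf\emptyset=+\infty .
\]
In other words, the sets $\{I\leq a\}$, $0\leq a<\infty$, are compact, and for
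every open set $O$ and every closed set $\Gamma$,
\[
\liminf_{\eps\to0}\eps\log\PP(u_\eps\in O)\geq-\inf_OI,\qquad
\limsup_{\eps\to0}\eps\log\PP(u_\eps\in\Gamma)\leq-\inf_\Gamma I .
\]
If $\lambda=-1$ or $\sigma<2/d$, the same LDP holds on $\XX$.
\end{thrm}
\begin{proof}
Let $B_a=\{h\in\cH:\frac12\|h\|_\cH^2\leq a\}$. For every $N\geq1$ we have
\[
u_\eps=\cG\big(\cL(\sqrt\eps\,\xi^N)+\sqrt\eps\,Z_N\big).
\]

\textbf{Step 1: The level sets.} Give $B_a$ the weak topology, for which it is
compact. By \eqref{det}, $\cL$ is on $B_a$ the uniform limit, for each
seminorm, of the continuous maps $\cL P_N$. So $\cL$ and $\bS=\cG\circ\cL$ are
continuous on $B_a$, and $\cL(B_a)$ and $\bS(B_a)$ are compact. The sets
$\{h\in B_a:\bS(h)=u\}$ are weakly compact, hence the infimum defining $I(u)$
is attained when it is finite. Thus $\{I\leq a\}=\bS(B_a)$. This set is
compact, and it is closed since $\EE$ is Hausdorff.
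\smallskip

\textbf{Step 2: The lower bound.} Let $\bS(h)\in O$. By continuity of $\cG$,
there are $T$, $p$ and $\delta>0$ such that $\cG(x)\in O$ whenever
$\|x-\cL h\|_{T,p}<2\delta$. Fix $N\geq1$ with $\eta_N(1+\|h\|_\cH)<\delta$.
The set $U=\{y\in\cH_N:\|\cL y-\cL h\|_{T,p}<\delta\}$ is open in $\cH_N$, and
it contains $P_Nh$ by \eqref{det}. By independence,
\begin{equation}\label{low}
\PP(u_\eps\in O)\geq\PP\big(\sqrt\eps\,\xi^N\in U\big)\,
\PP\big(\sqrt\eps\,\|Z_N\|_{T,p}<\delta\big).
\end{equation}
The second factor tends to $1$ as $\eps\to0$, by \eqref{tail}. The first one is
the integral over $U$ of $(2\pi\eps)^{-N/2}e^{-\|y\|_\cH^2/(2\eps)}$.
Restricting this integral to arbitrarily small balls around $P_Nh$, we obtain
\[
\liminf_{\eps\to0}\eps\log\PP(u_\eps\in O)\geq-\tfrac12\|P_Nh\|_\cH^2
\geq-\tfrac12\|h\|_\cH^2 .
\]
It remains to take the supremum over $h$.
\smallskip

\textbf{Step 3: The upper bound.} We may assume that $\inf_\Gamma I>0$. Let
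$0<a<\inf_\Gamma I$. In $\XX$, the compact set $\cL(B_a)$ does not meet the
closed set $\cG^{-1}(\Gamma)$. Hence there are $T$, $p$ and $\delta>0$ such
that $\|x-\cL h\|_{T,p}\geq\delta$ for all $x\in\cG^{-1}(\Gamma)$ and
$h\in B_a$. Fix $N\geq1$ with $\eta_N\leq\delta e^{-a}$. For $0<\beta<1$ we
have $\E\exp(\frac\beta2\|\xi^N\|_\cH^2)=(1-\beta)^{-N/2}$. Markov's inequality
and \eqref{tail} then give, for $\eps\leq1/r(p)$,
\begin{align*}
\PP(u_\eps\in\Gamma)&\leq\PP\big(\sqrt\eps\,\xi^N\notin B_a\big)
+\PP\big(\sqrt\eps\,\|Z_N\|_{T,p}\geq\delta\big)\\
&\leq(1-\beta)^{-N/2}e^{-\beta a/\eps}+e^{-a/\eps}.
\end{align*}
Thus $\limsup_{\eps\to0}\eps\log\PP(u_\eps\in\Gamma)\leq-\beta a$. We let
$\beta\uparrow1$, and then $a\uparrow\inf_\Gamma I$.
\smallskip

\textbf{Step 4: The cases of global existence.} Here $u_\eps\in\XX$ almost
surely by \cite{dBD}, and $\{I<\infty\}\subset\XX$ by Lemma \ref{lglob}. The
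level sets are therefore compact subsets of $\XX$. The open and closed sets of
$\XX$ are the traces of those of $\EE$. Taking the trace changes neither the
probabilities nor the infima of $I$, so both bounds carry over.
\end{proof}

\begin{rmrk}\label{rtop}
In the arXiv version of \cite{G1}, the neighborhoods \eqref{nbhd} are printed
with $\cT(\varphi)\geq\cT(f)$ in place of $\cT(\varphi)>T$. We have used the
condition given by Gautier when he recalls the space in
\cite[Section 2.1]{G2}. The two conditions induce the same topology on $\XX$.
On $\EE$ the first one must be read as a misprint, because the theorem is false
for the finer topology that it defines.

Indeed, take $d=1$, $\sigma=2$, $\lambda=1$ and
$u_0=Q=3^{1/4}(\cosh2x)^{-1/2}$. Then $Q''+Q^5=Q$, $H(Q)=0$, and
$\bS(0)=e^{-it}Q$ is global. Let $\Phi$ be the orthogonal projection onto the
complex span of $Q$ and $Q^5$. With $a_n(t)=1+t/n$, the controls
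\[
h_n(t)=\mathbf 1_{[0,1]}(t)\,e^{-it}
\Big(\frac inQ+\big(a_n(t)-a_n(t)^5\big)Q^5\Big)
\]
tend to $0$ in $\cH$, and $\bS(h_n)=a_ne^{-it}Q$ on $[0,1]$. At time $1$ this
function has negative energy and finite variance, so $\bS(h_n)$ blows up in
finite time by Glassey's criterion, see \cite{Gl} and \cite[Section 6.5]{C}.
The paths $\bS(h_n)$ lie in a level set of $I$, and their only possible cluster
point is $\bS(0)$. In the finer topology, $\bS(0)$ has a neighborhood made of
global paths only. That level set is then not compact.
\end{rmrk}

\section{Remark on the support}\label{s4}
The same estimates give Theorem 4.1 of \cite{G1}.

\begin{thrm}[Gautier]
For every $\eps>0$, the support of the law of $u_\eps$ is the closure of
$\bS(\cH)$ in $\EE$. In the cases of global existence, $\EE$ may be replaced by
$\XX$.
\end{thrm}
\begin{proof}
Inequality \eqref{tail}, used with the parameter $1/r(p)$, shows that
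$\|Z_N\|_{T,p}\to0$ in probability for each $(T,p)$. Along a subsequence,
$\cL\xi^N\to Z$ almost surely in $\XX$, and so
$\bS(\sqrt\eps\,\xi^N)\to u_\eps$. The closure of $\bS(\cH)$ therefore has full
measure. Conversely, if an open set $O$ contains some $\bS(h)$, both factors in
\eqref{low} are positive for $N$ large, so that $\PP(u_\eps\in O)>0$. The
statement in $\XX$ follows as in Step 4 above.
\end{proof}

\end{document}
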